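# Polygraphic resolutions from rightmost cells

Claude

*Autonomous unpublished manuscript*

**Abstract –** Guiraud and Malbos proved that a convergent presentation of a category extends to an acyclic $(\infty,1)$-polygraph whose higher generators are the higher critical branchings. We give a short proof of this theorem, treating the cells of each dimension as the arrows of an ordinary groupoid. We show that every cell is parallel to exactly one *rightmost* cell. Existence is a Noetherian induction, and uniqueness comes from counting generators. The proof needs no contraction beyond the level of $2$-cells, and the presentation need not be reduced.

**M.S.C. 2020 –** 18N30; 20M50; 68Q42.

## 1. Introduction

### 1.1. An overview of resolutions by rewriting

**1.1.1. From critical branchings to syzygies.** Squier showed that the critical branchings of a convergent presentation of a monoid generate the relations among its relations, first homologically [12] and then homotopically [13]. On the homological side, Anick [1], Groves [6] and Kobayashi [10] obtained full free resolutions from iterated overlaps of rules. Brown explained these resolutions by a collapsing scheme on the nerve [3].

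**1.1.2. Polygraphic resolutions.** Guiraud and Malbos extended the homotopical statement to all dimensions, in the setting of strict $(\infty,1)$-categories [8, Theorem 4.5.3]. Their proof builds the polygraph together with a *normalisation strategy*, which is a contracting homotopy defined on all cells. Their construction is carried out for reduced presentations.

The treatment in [2, Chapter 23] also builds a contraction together with the polygraph. It uses a smaller family of generators, Anick's chains. In both proofs, the boundary of a generator is given by a formula involving the compositions of every dimension, and the values of the contraction on generators must be extended consistently to all cells.

**1.1.3. Other settings.** Analogous theorems hold for associative algebras [7] and for Gray monoids [11]. Recently, Henry obtained the analogue for quasicategories from Brown's collapsing scheme, and compared the two families of generators [9]. These results concern other structures than strict $(\infty,1)$-categories.

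### 1.2. Organisation and main results of the article

**1.2.1. Cells as arrows of a groupoid.** In Section 2, we observe that the $n$-cells of a free $(n,1)$-category form a groupoid for $\star_1$, and that this law determines the higher compositions. The *linearisation* of an $n$-cell counts, with signs, the generating $n$-cells that it contains.

> **Proposition 2.3.3.** *Suppose that the generating $3$-cells form a homotopy basis. For $n\geq 3$, parallel $n$-cells with the same linearisation are equal.*

**1.2.2. Rightmost cells.** In Section 3, we call a branching *rightmost* if it contains the rightmost rewriting step of its source. Adding or removing this step pairs off the branchings. We deduce that every cell is parallel to a unique cell built from rightmost branchings. This uniqueness supplies the boundaries of the next generators, with no formula to write and no globular relation to check.

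> **Theorem 3.2.6.** *Every convergent $2$-polygraph extends to a Tietze-equivalent acyclic $(\infty,1)$-polygraph whose generating $n$-cells, for $n\geq 3$, are indexed by its critical $(n-1)$-fold branchings.*

Sections 2 and 3 contain the whole proof, and they use no earlier theorem on resolutions or coherence.

**1.2.3. Complements.** Section 4 is not needed for the theorem. There we recover a normalisation strategy and the boundary formula of [8] as consequences. We also show that the same proof works with the generators of [2], and we give two examples.

### 1.3. Sources of the argument

The use of the rightmost step, the removal of the last step of a branching and the linearisation come from [8]. Lemma 2.3.2 is the $2$-dimensional part of a right normalisation strategy of [8].

The pairing of branchings and the leading-term argument are in the tradition of [1, 3, 10]. Connected sets of overlapping rules index the inclusion–exclusion resolution of Dotsenko and Khoroshkin [5].

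Formula (2) below is classical in the theory of crossed complexes, see [4], and has a linear counterpart in [7]. Proposition 2.3.3 is modelled on Whitehead's comparison of crossed complexes with chain complexes [14], and [8, Lemma 5.6.3] is a related statement for $2$-cells.

## 2. Free $(n,1)$-categories as groupoids

### 2.1. Polygraphs and rewriting

**2.1.1. Polygraphs.** Higher categories are strict and globular. In an $(n,1)$-category, every $k$-cell $x$ with $k\geq2$ has an inverse $x^-$ for $\star_{k-1}$.

An *$(n,1)$-polygraph* $P$, with $n\leq\infty$, consists of a graph $(P_0,P_1)$ and sets $P_k$ of generating $k$-cells for $2\le k\le n$. The source and target of a generating $k$-cell are parallel $(k-1)$-cells of the free $(k-1,1)$-category on the lower generators. We write $X_k$ for the set of $k$-cells of the free $(n,1)$-category on $P$.

The set $P_{k+1}$ is a *homotopy basis* if any two parallel $k$-cells are the source and target of a $(k+1)$-cell. The polygraph is *acyclic* if this holds for all $2\leq k<n$.

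We call $1$-cells *words*. We identify a cell with its identities, so that $X_1\subseteq X_2\subseteq\cdots$. The $i$-source and $i$-target are $s_i$ and $t_i$, and the top-dimensional ones are $s$ and $t$. We abbreviate
$$xy=x\star_0y,\qquad x\cdot y=x\star_1y,$$
with $\star_0$ binding more tightly. Whenever we concatenate words, we assume that they are composable.

**2.1.2. Rewriting steps.** We fix a convergent $2$-polygraph $\Sigma$, that is, a terminating and confluent one. Its generating $2$-cells are called *rules*. Every polygraph $P$ below agrees with $\Sigma$ up to dimension $2$.

A *step* on a word $z$ is a triple $u\varphi w$, where $\varphi$ is a rule and $z=u\,s(\varphi)\,w$. We write $z'\leq z$ if $z$ rewrites to $z'$ in zero or more steps. This is a well-founded partial order, and $z'<z$ implies $uz'w<uzw$. The normal form of $z$ is $\widehat z$.

By termination, no rule has an empty source, so a step occupies a non-empty interval of letters. We order the steps on $z$ by the position of their first letter. To break ties, we fix a total order on the rules in which every non-empty subset has a greatest element. There are no ties if $\Sigma$ is reduced.

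Every reducible word $z$ then has a greatest step $\rho_z$. For reducible $z$ and a step $f$ on $z$, the definition gives
$$\rho_{uz}=u\rho_z,\qquad\qquad \rho_{uzw}=ufw\ \Longrightarrow\ f=\rho_z. \tag{1}$$

**2.1.3. Rightmost $2$-cells.** Under $\star_1$, the set $X_2$ is a groupoid whose objects are the words. It is presented by the steps and the relations
$$fv\cdot u'g=ug\cdot fv'\qquad\text{for steps } f:u\Rightarrow u',\ \ g:v\Rightarrow v'.$$
Indeed, in the groupoid so presented, these relations extend by induction to all arrows $f$ and $g$. This makes it a $(2,1)$-category with the required universal property.

Let $R_2$ be the subgroupoid generated by the identities and the steps $\rho_z$. By (1), it is stable under $f\mapsto uf$. Let $\tau_z:z\Rightarrow\widehat z$ be the cell of $R_2$ obtained by applying greatest steps repeatedly.

If $\rho_z$ has target $z'$, then $\rho_z=\tau_z\cdot\tau_{z'}^{-1}$. Hence every cell $u\Rightarrow v$ of $R_2$ equals $\tau_u\cdot\tau_v^{-1}$. In particular, *parallel cells of $R_2$ are equal*.

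### 2.2. The groupoid of $n$-cells

A *monomial* of dimension $n\geq2$ is a cell $u\alpha w$, where $\alpha\in P_n$ and $u,w$ are words.

**2.2.1. Lemma.** *For $n\geq2$, the set $X_n$ is a groupoid under $\star_1$, generated by $X_{n-1}$ and the monomials of dimension $n$. If $2\leq i<n$ and $x,y\in X_n$ satisfy $t_i(x)=s_i(y)=e$, then*
$$x\star_iy\;=\;x\cdot e^{-1}\cdot y\;=\;y\cdot e^{-1}\cdot x. \tag{2}$$

*Proof.* The case $n=2$ is 2.1.3. Let $n\geq3$, and assume that $X_{n-1}$ is a groupoid, so that $e^{-1}$ exists. The exchange relation gives
$$x\cdot e^{-1}\cdot y=(x\star_ie)\cdot(e^{-1}\star_ie^{-1})\cdot(e\star_iy)=(x\cdot e^{-1}\cdot e)\star_i(e\cdot e^{-1}\cdot y)=x\star_iy.$$
The same computation with the three factors in reverse order gives the other equality.

Taking $y=x^-$ yields $x\cdot t(x)^{-1}\cdot x^-=s(x)$. So every $x$ has a right inverse, and $X_n$ is a groupoid.

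Consider the subgroupoid generated by $X_{n-1}$ and the monomials. It is stable under $x\mapsto uxw$, hence under $\star_0$, because $xy=x\,s_1(y)\cdot t_1(x)\,y$. By the formulas above, it is also stable under each $\star_i$ and under $x\mapsto x^-$. It contains $P_n$, so it is all of $X_n$. ∎

For $n\geq3$, the maps $s,t:X_n\to X_{n-1}$ are morphisms of groupoids. If $x$ has $1$-source $p$ and $1$-target $q$, and $g:w\Rightarrow w'$ is a $2$-cell, the exchange relation reads
$$xw=pg\cdot xw'\cdot(qg)^{-1},\qquad\qquad wx=gp\cdot w'x\cdot(gq)^{-1}. \tag{3}$$

### 2.3. Linearisation

**2.3.1. Counting generators.** For $n\geq2$, let $F_n$ be the free Abelian group on the composable triples $(u,\alpha,w)$ with $\alpha\in P_n$ and $u,w$ normal forms. Words act on these triples on both sides, by concatenation followed by normalisation. There is a map $[\,\cdot\,]_n:X_n\to F_n$ that vanishes on $X_{n-1}$ and satisfies
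$$[x\cdot y]_n=[x]_n+[y]_n,\qquad [uxw]_n=u[x]_nw,\qquad [u\alpha w]_n=(\widehat u,\alpha,\widehat w).$$

To construct it, consider the pairs $(x,m)$ where $x\in X_n$ and $m$ is a combination of triples with the same $0$-source and $0$-target as $x$. They are the $n$-cells of an $(n,1)$-category over $X_{n-1}$. The identities are the pairs $(e,0)$, the compositions $\star_i$ with $i\geq1$ add the second components, and
$$(x,m)(y,m')=\big(xy,\ m\,s_1(y)+s_1(x)\,m'\big).$$
The axioms hold because the $1$-source and $1$-target of a cell have the same normal form, and so act in the same way. By freeness, $\alpha\mapsto(\alpha,(1,\alpha,1))$ extends to a section $x\mapsto(x,[x]_n)$ of the first projection.

For $n\geq3$, define $\delta:F_n\to F_{n-1}$ by $\delta(u,\alpha,w)=[s(u\alpha w)]_{n-1}-[t(u\alpha w)]_{n-1}$. Then
$$\delta[x]_n=[s(x)]_{n-1}-[t(x)]_{n-1}\qquad(x\in X_n), \tag{4}$$
since both sides are morphisms of groupoids that agree on the generators of Lemma 2.2.1.

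**2.3.2. Lemma.** *If $P_3$ is a homotopy basis, there is a morphism of groupoids $\theta:X_2\to X_3$ such that each $\theta_f$ has source $f$ and target in $R_2$.*

*Proof.* For each rule $\varphi:p\Rightarrow q$ and each normal form $w$, choose a $3$-cell $B_{\varphi,w}$ from $\varphi w$ to the parallel cell of $R_2$. For an arbitrary step $a\varphi w$, put
$$\theta_{a\varphi w}=ap\tau_w\cdot aB_{\varphi,\widehat w}\cdot(aq\tau_w)^{-1}.$$
Its source is $a\varphi w$ by (3), and its target lies in $R_2$. It remains to check the relations of 2.1.3.

Let $f=a\varphi w:u\Rightarrow u'$ and $g:v\Rightarrow v'$ be steps, and let $\widehat g$ be the target of $\theta_g$. The cell $w\widehat g$ lies in $R_2$, so it equals $\tau_{wv}\cdot\tau_{wv'}^{-1}$. Therefore
$$\theta_{fv}\cdot u'\widehat g\;=\;ap\tau_{wv}\cdot aB_{\varphi,\widehat{wv}}\cdot(aq\tau_{wv'})^{-1}\;=\;u\widehat g\cdot\theta_{fv'}.$$
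We also have $\theta_{ug}=u\theta_g$ and $\theta_{u'g}=u'\theta_g$ by definition. The exchange relations now give
$$\theta_{fv}\cdot\theta_{u'g}=(fv\cdot u'\theta_g)\star_2(\theta_{fv}\cdot u'\widehat g)=(u\theta_g\cdot fv')\star_2(u\widehat g\cdot\theta_{fv'})=\theta_{ug}\cdot\theta_{fv'}.\qquad∎$$

**2.3.3. Proposition.** *Suppose that $P_3$ is a homotopy basis, and let $n\geq3$. If $x,y\in X_n$ are parallel and $[x]_n=[y]_n$, then $x=y$.*

*Proof.* For $x\in X_n$, put
$$x^\circ=s(x)\quad\text{if } n\geq4,\qquad\qquad x^\circ=\theta_{s(x)}\star_2\theta_{t(x)}^-\quad\text{if } n=3.$$
The second composite exists because parallel cells of $R_2$ are equal. In both cases, $x\mapsto x^\circ$ is an endomorphism of the groupoid $X_n$; for $n=3$ this follows from Lemma 2.3.2 and exchange. It fixes $X_{n-1}$ and preserves $s_2$ and $t_2$. Moreover, $x^\circ$ depends only on $s(x)$ and $t(x)$.

If $x$ has $1$-source $u$, define
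$$r(x)=\tau_u^{-1}\cdot x\cdot(x^\circ)^{-1}\cdot\tau_u.$$
This is an element of the automorphism group $G$ of $\widehat u$ in $X_n$. Its $2$-source and $2$-target are both $1$.

We claim that $r(x)$ is central in $G$. By (2) with $i=2$ and $e=1$, it commutes with every $g\in G$ such that $s_2(g)=1$ or $t_2(g)=1$. For an arbitrary $g\in G$, choose a $3$-cell $B$ from $s_2(g)$ to $1$. Then $g=(g\cdot B^{-1})\cdot B$ is a product of two such elements, which proves the claim.

If $x$ has $1$-target $v$ and $x\cdot x'$ is defined, centrality gives
$$r(x\cdot x')=(\tau_u^{-1}\cdot x\cdot\tau_v)\cdot r(x')\cdot(\tau_u^{-1}\cdot x^\circ\cdot\tau_v)^{-1}=r(x)\cdot r(x').$$
So $r$ is a morphism from $X_n$ to an Abelian group $A$, the direct sum of the centres of the groups $G$. It is trivial on $X_{n-1}$, which contains $X_2$. Thus (3) gives $r(u\alpha w)=r(\widehat u\alpha\widehat w)$.

By Lemma 2.2.1, $r(x)$ is therefore the image of $[x]_n$ under the homomorphism $F_n\to A$ that sends $(u,\alpha,w)$ to $r(u\alpha w)$. For $x$ and $y$ as in the statement, we get $r(x)=r(y)$ and $x^\circ=y^\circ$. Hence $x=y$. ∎

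## 3. The resolution of a convergent presentation

### 3.1. Higher branchings

**3.1.1. Connected and critical branchings.** For $k\geq1$, a *$k$-fold branching* is a set $S$ of $k$ distinct steps on the same word $h(S)$, its *source*. It is *connected* if each step of $S$, except the least, begins at a letter occupied by a smaller step of $S$. Equivalently, the steps of $S$ form a connected graph when those that share a letter are declared adjacent.

The letters occupied by a connected branching form an interval. The branching is *critical* if this interval is the whole source. A connected branching can thus be written uniquely as $ucw$ with $c$ critical, and we call $u$ and $w$ its *contexts*.

The critical $1$-fold branchings are the rules, and the critical $2$-fold branchings are the usual ones. If $\Sigma$ is reduced, the interval of a step never contains that of another step. Connectedness then says that consecutive steps overlap, so our definition agrees with [8, 4.5.1].

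A connected branching $S$ is *rightmost* if it contains $\rho_{h(S)}$. If $S$ is connected and $k\geq2$, we write $\partial S$ for $S$ with its greatest step removed. This branching is connected, and it has the same source and the same left context as $S$.

**3.1.2. Lemma.**

**i)** *The map $\partial$ is a bijection from the rightmost $(k+1)$-fold branchings to the connected $k$-fold branchings that are not rightmost and whose right context is a normal form.*

**ii)** *If $ucw$ is rightmost, then $w$ is a normal form, and $u'cw$ is rightmost for every $u'$.*

**iii)** *If $ubw$ and $Q$ are rightmost and $h(Q)=h(b)$, then $uQw$ is rightmost.*

*Proof.* Let $ucw$ be connected, with source $z$. The word $w$ is a normal form exactly when $\rho_z$ does not begin in $w$, that is, when $\rho_z$ begins at a letter occupied by $c$. This holds if $\rho_z\in ucw$. If $\rho_z\notin ucw$, it holds exactly when $ucw\cup\{\rho_z\}$ is connected. This proves i) and the first half of ii). The remaining assertions follow from (1). ∎

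### 3.2. The inductive construction

**3.2.1. Rightmost cells and new generators.** We construct $P$ with one generating $n$-cell $\omega_c$ for each critical $(n-1)$-fold branching $c$, starting with $\omega_\varphi=\varphi$ for the rules. The monomials of dimension $n$ are then the cells $\omega_S=u\omega_cw$, for $S=ucw$ a connected $(n-1)$-fold branching. We identify the basis of $F_n$ with those $S$ whose two contexts are normal forms, so that $[\omega_{ucw}]_n=\widehat uc\widehat w$.

Let $z$ be a word, or a symbol $\infty$ greater than all words. We consider two subgroupoids of $X_n$:

- $X_n(z)$, generated by $X_{n-1}$ and the $\omega_S$ with $h(S)\leq z$;
- $R_n(z)$, generated by $X_{n-1}$ and the $\omega_S$ with $h(S)\leq z$ and $S$ rightmost.

Thus $X_n(\infty)=X_n$. The cells of $R_n=R_n(\infty)$ are called *rightmost*. For $n=2$, this agrees with 2.1.3. The induction carries two properties:

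- $(E_n)$ For every $z$, each cell of $X_n(z)$ is parallel to a cell of $R_n(z)$.
- $(U_n)$ Parallel cells of $R_n$ are equal.

We proved $(U_2)$ in 2.1.3. A step $u\Rightarrow v$ with $u\leq z$ is parallel to $\tau_u\cdot\tau_v^{-1}\in R_2(z)$, and taking products gives $(E_2)$.

Now let $n\geq2$. Assume that $P$ is constructed and acyclic up to dimension $n$, and that $(E_n)$ and $(U_n)$ hold. Every $n$-cell $f$ is then parallel to a unique rightmost $n$-cell $\widehat f$. For each critical $n$-fold branching $b$, we adjoin the generating $(n+1)$-cell
$$\omega_b:\ \omega_{\partial b}\longrightarrow\widehat{\omega_{\partial b}}. \tag{5}$$

**3.2.2. Lemma.** *Let $S$ be a connected $n$-fold branching with source $z$. Then $s(\omega_S)=\omega_{\partial S}$ and $t(\omega_S)\in X_n(z)$. If $S$ is rightmost, then $t(\omega_S)$ is a product of $(n-1)$-cells and of cells $\omega_Q^{\pm1}$, where each $Q$ either satisfies $h(Q)<z$ or is rightmost with $h(Q)=z$.*

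*Proof.* Write $S=ubw$ with $b$ critical. Then $\partial S=u(\partial b)w$, which gives the source.

By $(E_n)$, the cell $t(\omega_b)$ is a product of $(n-1)$-cells and of cells $\omega_Q^{\pm1}$ with $Q$ rightmost and $h(Q)\leq h(b)$. Concatenate this product with $u$ and $w$. If $h(Q)<h(b)$, then $h(uQw)<z$. If $h(Q)=h(b)$, then $h(uQw)=z$, and Lemma 3.1.2 iii) shows that $uQw$ is rightmost when $S$ is. ∎

**3.2.3. Lemma.** *Every $f\in X_n(z)$ is the source of a cell of $R_{n+1}(z)$ whose target lies in $R_n$.*

*Proof.* Let $D(z)$ be the set of $n$-cells with this property. It is a subgroupoid, because $s$ and $t$ are morphisms. It grows with $z$, and it contains $R_n$, as identity cells show. So it suffices to prove that $\omega_Q\in D(z)$ whenever $h(Q)=z$.

We use Noetherian induction on $z$, and so assume that $D(z)$ contains every $\omega_{Q'}$ with $h(Q')<z$. Write $Q=ucw$ with $c$ critical. There are three cases.

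- If $Q$ is rightmost, then $\omega_Q\in R_n$.
- Suppose that $w$ is reducible, with $\rho_w:w\Rightarrow w'$. By (3), we have $\omega_Q=p\rho_w\cdot\omega_{ucw'}\cdot(q\rho_w)^{-1}$ for suitable words $p$ and $q$. The outer factors lie in $R_2\subseteq R_n$. The middle one lies in $D(z)$, since $h(ucw')<z$.
- Otherwise, Lemma 3.1.2 i) gives $Q=\partial S$ with $S$ rightmost. By Lemma 3.2.2, the cell $g=t(\omega_S)$ lies in $D(z)$. Let $x\in R_{n+1}(z)$ have source $g$ and target in $R_n$. Then $\omega_S\cdot g^{-1}\cdot x$ lies in $R_{n+1}(z)$, and it has source $\omega_Q$ and the same target as $x$. ∎

**3.2.4. Lemma.** *The set $P_{n+1}$ is a homotopy basis, and $(E_{n+1})$ holds.*

*Proof.* Let $f,g\in X_n(z)$ be parallel. Lemma 3.2.3 gives cells $x$ and $y$ of $R_{n+1}(z)$ with sources $f$ and $g$. Their targets are equal by $(U_n)$. Hence $x\cdot y^{-1}\cdot g$ is a cell of $R_{n+1}(z)$ from $f$ to $g$. Taking $z=\infty$ proves the first assertion.

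If $S$ is a connected $n$-fold branching with $h(S)\leq z$, then the source and target of $\omega_S$ lie in $X_n(z)$, by Lemma 3.2.2. So $\omega_S$ is parallel to a cell of $R_{n+1}(z)$. Taking products gives $(E_{n+1})$. ∎

**3.2.5. Lemma.** *The property $(U_{n+1})$ holds.*

*Proof.* Let $x,y\in R_{n+1}$ be parallel. By Lemma 3.1.2 ii), we can write
$$[x]_{n+1}-[y]_{n+1}=\sum_T\lambda_T\,T,$$
where $T$ ranges over rightmost $n$-fold branchings whose contexts are normal forms. By (4), we have $\sum_T\lambda_T\,\delta(T)=0$.

Suppose that some coefficient is non-zero. Among the branchings with non-zero coefficient, choose $S$ whose source $z$ is maximal. By Lemma 3.1.2 i), the branching $\partial S$ is a basis element of $F_n$ and is not rightmost. We compute its coefficient in $\sum_T\lambda_T\,\delta(T)$.

Let $\lambda_T\neq0$. Suppose that a monomial $\omega_Q$ with $[\omega_Q]_n=\partial S$ is the source of $\omega_T$, or occurs in the product given by Lemma 3.2.2 for its target. Then
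$$z\leq h(Q)\leq h(T),$$
and maximality forces both equalities. Normalising the contexts of $Q$ thus leaves its source unchanged, so $Q=\partial S$. This branching has source $h(T)$ and is not rightmost, so it does not occur in the target. Hence $\partial T=\partial S$, and $T=S$ by Lemma 3.1.2 i).

The coefficient of $\partial S$ is therefore $\lambda_S\neq0$, a contradiction. So $[x]_{n+1}=[y]_{n+1}$. Since $P_3$ is a homotopy basis by Lemma 3.2.4 for $n=2$, Proposition 2.3.3 gives $x=y$. ∎

This completes the induction. The resulting polygraph agrees with $\Sigma$ up to dimension $2$, so it presents the same category. We have proved the following.

**3.2.6. Theorem.** *Every convergent $2$-polygraph $\Sigma$ extends to a Tietze-equivalent acyclic $(\infty,1)$-polygraph whose generating $n$-cells, for $n\geq3$, are indexed by the critical $(n-1)$-fold branchings of $\Sigma$.*

**3.2.7. Corollary.** *A category with a finite convergent presentation is $\mathrm{FDT}_\infty$, that is, it has a polygraphic resolution with finitely many generators in each dimension. If a convergent presentation has no critical $n$-fold branching for some $n\geq2$, then parallel $n$-cells of the resolution are equal, so the polygraphic dimension is at most $n$.*

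*Proof.* The source of a critical $k$-fold branching is at most $k$ times as long as the longest source of a rule. So a finite $\Sigma$ has finitely many such branchings. In the second case, the empty set $P_{n+1}$ is a homotopy basis. ∎

## 4. Complements and examples

### 4.1. Normalisation strategies

**4.1.1. The strategy of the resolution.** Put $\sigma_u=\tau_u$ for a word $u$. For a cell $f$ regarded as an $n$-cell, with $n\geq2$, let $\sigma_f$ be the unique rightmost $(n+1)$-cell with source $f$ and rightmost target.

By (2) and Lemma 3.1.2 ii), rightmost cells are stable under the compositions $\star_i$ with $i\geq1$, under inverses and under $f\mapsto uf$. Uniqueness then gives $\sigma_{uv}=u\sigma_v\cdot\sigma_{u\widehat v}$ for words and, for $n$-cells $f,g$ and $1\leq i<n$,
$$\widehat f=\sigma_{s(f)}\star_{n-1}\sigma_{t(f)}^-,\qquad \sigma_{\widehat f}=1,\qquad\sigma_{f\star_ig}=\sigma_f\star_i\sigma_g,\qquad\sigma_{fg}=s_1(f)\sigma_g\cdot\sigma_{f\,t_1(g)}.$$
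These are the axioms of a right normalisation strategy in [8].

**4.1.2. The boundary formula of Guiraud and Malbos.** In [8], one sets $u^*=u$ for words and
$$f^*=\big((f\star_1\sigma_{t_1(f)^*})\star_2\cdots\big)\star_{n-1}\sigma_{t_{n-1}(f)^*}$$
for an $n$-cell $f$. By (2), we have $f^*=f\cdot y_f$, where $y_f\in R_n$ depends only on the boundary of $f$.

**4.1.3. Proposition.** *If $\Sigma$ is reduced, the $(\infty,1)$-category of Theorem 3.2.6 is also freely generated over $\Sigma$ by cells with the boundaries prescribed in* [8, 4.5.2]:
$$\omega'_b:\ (\omega'_cv)^*\longrightarrow\big(\widehat{\omega'_cv}\big)^*,\qquad\text{where }\partial b=cv\text{ and }c\text{ is critical}.$$

*Proof.* Put $\omega'_\varphi=\varphi$. For a critical $n$-fold branching $b$, put $f=\omega'_cv$ and $\omega'_b=\sigma_{f^*}$. The target of this cell is $\widehat f\cdot y_f=(\widehat f\,)^*$, as required.

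We show by induction that $\omega'_b=\omega_b\cdot y$ for some $y\in X_n$. The induction hypothesis for $c$ gives $f^*=\omega_cv\cdot y$ with $y\in R_n$. Since $\Sigma$ is reduced, $b$ is rightmost. So $\omega_b\cdot y$ is a rightmost cell with source $f^*$ and rightmost target, and it equals $\sigma_{f^*}$.

Multiplying generators by cells of lower dimension is an invertible substitution. Hence the $\omega'_b$ are again free generators. ∎

### 4.2. Anick's chains

**4.2.1. Chains.** Assume that $\Sigma$ is reduced and that every letter is a normal form. An *$n$-chain* is a sequence $u_1|\cdots|u_n$ of non-empty normal forms such that $u_1$ is a letter, and each $u_iu_{i+1}$ is reducible while its proper prefixes are not. The $2$-chains correspond to the rules. These are the generators used in [2, Theorem 23.2.3].

**4.2.2. Proposition.** *Such a $\Sigma$ extends to an acyclic $(\infty,1)$-polygraph whose generating $n$-cells are indexed by the $n$-chains.*

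*Proof.* In Section 3, replace connected $(n-1)$-fold branchings by triples $ucw$, where $c=u_1|\cdots|u_n$ is an $n$-chain. Call such a triple rightmost if $u_nw$ is a normal form; for $n=2$, this is the previous notion. Put $\partial\big(u(c|u_{n+1})w\big)=uc(u_{n+1}w)$.

Let $h(ucw)$ be the pair formed by the word $uu_1\cdots u_nw$ and the length of $u_1\cdots u_nw$. Order these pairs lexicographically, and let $z$ range over them. This order is well founded and strictly compatible with adding contexts. The map $\partial$ preserves $h$, and rewriting a context lowers it.

Lemma 3.1.2 ii) is clear. Lemma 3.1.2 i) also holds: the inverse of $\partial$ moves into the chain the shortest prefix $u_{n+1}$ of $w$ for which $u_nu_{n+1}$ is reducible.

Part iii) was used only in Lemma 3.2.2, for a rightmost $Q$ with $h(Q)=h(b)$. This case no longer occurs. Such a $Q$ would have an empty left context, and at most one $n$-chain spells a prefix of a given word. So $Q$ would equal $\partial b$, which is not rightmost. The rest of 3.2 applies unchanged. ∎

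### 4.3. Examples

**4.3.1. An idempotent.** Take the single rule $\mu:aa\Rightarrow a$. Formula (5) gives one $3$-cell $\alpha:\mu a\Rrightarrow a\mu$, and one $4$-cell with source $\alpha a$. Lemma 3.2.3 produces the rightmost $3$-cells
$$x=aa\mu\cdot\alpha\cdot(a\mu)^{-1}:\ \mu aa\Rrightarrow aa\mu,\qquad\qquad y=a\alpha:\ a\mu a\Rrightarrow aa\mu.$$
So the target of the $4$-cell is $x\cdot y^{-1}\cdot a\mu a$. Its linearised boundary is $[\alpha]a-[\alpha]+a[\alpha]$, in agreement with the pentagon computed in [8, 6.1].

**4.3.2. A non-reduced presentation.** Take the rules $b\Rightarrow1$, $c\Rightarrow1$ and $\gamma:abcd\Rightarrow ad$ on four letters. There are two critical $2$-fold branchings. They give two distinct $3$-cells from $\gamma$ to $\tau_{abcd}$, so a $4$-cell is needed. It is provided by the only critical $3$-fold branching, whose last two steps are disjoint. This is why, for non-reduced presentations, 3.1.1 requires connectedness rather than the overlap of consecutive steps.
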